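# Profinite commensurability and arithmetical equivalence by counting embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kammeyer proved that profinitely commensurable higher rank $S$-arithmetic groups are defined over arithmetically equivalent number fields. We deduce this from Margulis superrigidity by constructing one injection between two finite sets of field embeddings. The earlier proofs also start from superrigidity, but they need strong approximation and $p$-adic analytic dimension theory as well. We need neither. The same injection gives Kammeyer's theorem on the places in $S$, including at ramified primes. It also shows that an epimorphism of profinite completions already forces arithmetical equivalence.

## 1. Introduction

A *triple* $(k,G,S)$ consists of a number field $k$, a simply connected absolutely almost simple $k$-group $G\subset \mathrm{GL}_n$, and a finite set $S$ of places of $k$ containing the infinite ones. Put
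$$G(\mathcal O_{k,S})=G(k)\cap \mathrm{GL}_n(\mathcal O_{k,S}).$$
The triple has *higher rank* if $\sum_{v\in S}\operatorname{rank}_{k_v}G\ge 2$ and $\operatorname{rank}_{k_v}G\geq 1$ for every finite $v\in S$. We write $S_p$ for the set of places in $S$ above a prime $p$.

Two groups are *profinitely commensurable* if their profinite completions have isomorphic open subgroups. The *decomposition type* of $p$ in $k$ is the multiset of residue degrees $f_v$ of the places $v\mid p$. Two number fields are *arithmetically equivalent* if almost all primes have the same decomposition type in both. Equivalently, they have the same Dedekind zeta function [P].

**Theorem A** (Kammeyer [K, Theorem 4]). *Let $(k,G,S)$ and $(l,H,T)$ have higher rank. If $G(\mathcal O_{k,S})$ and $H(\mathcal O_{l,T})$ are profinitely commensurable, then $k$ and $l$ are arithmetically equivalent.*

**Theorem B.** *Under the same hypotheses, the following hold for every prime $p$.*

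1. *There is a bijection $v\mapsto w$ from $\{v\mid p: v\notin S\}$ to $\{w\mid p: w\notin T\}$ such that $k_v\cong l_w$ over $\mathbb Q_p$.*
2. *There is a bijection $S_p\to T_p$ that preserves residue degrees.*

For unramified $p$, part 2 is [K, Theorem 5]. Part 1 is contained in the work of Kammeyer, Kionke and Köhl [KKK, proof of Proposition 4.1].

### Earlier proofs

Both earlier proofs of Theorem A in this generality rest on Margulis superrigidity.

The original proof [K] uses a proposition of Aka [A, Proposition 14]. By superrigidity and strong approximation, Aka identifies the Lie algebra of a maximal $p$-adic analytic quotient of the profinite completion. This Lie algebra is split into simple ideals, and $\dim G$ is recovered using Chebotarev's theorem. The residue degrees are then read off from the dimensions of the ideals.

The more direct proof [KKK, Proposition 4.1] uses the adelic superrigidity theorem of Kammeyer and Kionke [KK, Theorem 3.2], extended to $S$-arithmetic groups in [KKK, Appendix A]. That method also gives an isomorphism of adelic group schemes, which we do not reprove. If one keeps only what Theorem A needs, it has four steps.

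1. Strong approximation shows that the relevant images have open closure.
2. Superrigidity gives, for each place $w\notin T$, a place $v$ and an embedding $k_v\to l_w$.
3. A dimension argument for $p$-adic manifolds, together with the closedness of isogenies, shows that this embedding is onto [KK, Lemmas 2.3 and 3.3].
4. A second nowhere-density argument, in a product of two local groups, shows that $w\mapsto v$ is injective.

### What is new

To prove Theorem A we do not match places. We fix a finite extension $E$ of $\mathbb Q_p$ and show that $k$ and $l$ have **the same number of embeddings into $E$**. For unramified $E$ these numbers determine the decomposition type.

This removes steps 1, 3 and 4. Only Zariski density is needed, the embeddings need not have dense image, and injectivity follows because continuous maps that agree on a dense set are equal. The proof is Section 3. Beyond the two standard facts in Section 2, it uses no strong approximation, $p$-adic Lie theory, adeles, Chebotarev theorem or congruence subgroup property, and no result of [A], [K], [KK] or [KKK].

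The argument also proves the following strengthening of Theorem A, which appears not to have been recorded.

**Theorem C.** *Let $(k,G,S)$ have higher rank, and let $(l,H,T)$ be any triple with $H(\mathcal O_{l,T})$ infinite. Let $\Gamma\le G(\mathcal O_{k,S})$ and $\Lambda\le H(\mathcal O_{l,T})$ have finite index. If there is a continuous epimorphism $\widehat\Gamma\to\widehat\Lambda$, then $k$ and $l$ are arithmetically equivalent.*

Two ideas are borrowed. Applying superrigidity to a representation obtained through the profinite completion comes from [A] and [KK]. Transporting and counting bounded Zariski dense representations comes from Bridson, McReynolds, Reid and Spitler [BMRS, §4], who work with $\mathrm{SL}_2(\overline{\mathbb Q}_p)$; Spitler [S] treats reductive groups. A count over $\overline{\mathbb Q}_p$ sees only the degree of $k$, whereas counts over finite extensions see its zeta function.

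Like the earlier proofs, ours quotes superrigidity. Some rigidity input is necessary, because Theorem A fails in rank one: cocompact arithmetic Fuchsian groups over $\mathbb Q$ and over $\mathbb Q(\sqrt2)$ contain isomorphic surface groups of finite index.

## 2. Notation and two standard facts

Let $(k,G,S)$ be a triple, and let $\Gamma\le G(\mathcal O_{k,S})$ have finite index. Then $\Gamma$ is a lattice in $G_S=\prod_{v\in S}G(k_v)$ [PR, §5.4]. In particular, $\Gamma$ is infinite in higher rank.

For a field $E$ of characteristic zero, let $\operatorname{Hom}(k,E)$ be the finite set of field embeddings $k\to E$. For $\sigma$ in this set, let ${}^\sigma G$ be the $E$-group obtained by base change, and let $G_\sigma$ be its adjoint group. Applying $\sigma$ to matrix entries and dividing by the centre gives a homomorphism
$$\rho_\sigma\colon\Gamma\longrightarrow {}^\sigma G(E)\longrightarrow G_\sigma(E).$$
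For a second triple $(l,H,T)$ we write likewise $\rho_\tau\colon\Lambda\to H_\tau(E)$.

**Fact 1** (Borel density). *Suppose that $\Gamma$ is infinite.*

(a) *Each $\rho_\sigma$ has Zariski dense image.*

(b) *If $\rho_{\sigma'}=\alpha\circ\rho_\sigma$ for an $E$-isomorphism $\alpha\colon G_\sigma\to G_{\sigma'}$, then $\sigma=\sigma'$.*

We recall the usual proof. The group $R=\operatorname{Res}_{k/\mathbb Q}G$ is connected and almost $\mathbb Q$-simple. Its group of rational points $G(k)$ is Zariski dense [B, 18.3] and commensurates $\Gamma$. So the identity component of the Zariski closure of $\Gamma$ is a nontrivial normal $\mathbb Q$-subgroup, and hence equals $R$. Over $\overline E$ we have $R=\prod_{\sigma\colon k\to\overline E}{}^\sigma G$. Projecting to one factor gives (a). Projecting to two distinct factors shows that $(\rho_\sigma,\rho_{\sigma'})(\Gamma)$ cannot lie in the graph of $\alpha$, which gives (b).

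**Fact 2** (Margulis superrigidity [M, Chapter VIII, Theorem (C), p. 259]). *Suppose that $(k,G,S)$ has higher rank. Let $L$ be a connected absolutely simple adjoint $E$-group, and let $\delta\colon\Gamma\to L(E)$ be a homomorphism with Zariski dense image. Then*
$$\delta=\eta\circ\rho_\sigma$$
*for some $\sigma\in\operatorname{Hom}(k,E)$ and some $E$-isomorphism $\eta\colon G_\sigma\to L$.*

Margulis states this with an $E$-epimorphism ${}^\sigma G\to L$ and a correcting homomorphism from $\Gamma$ to the centre of $L$. When $L$ is adjoint, the correction is trivial and the kernel of the epimorphism is the centre of ${}^\sigma G$. This gives the form above. We do not use the uniqueness part of his theorem.

Now let $E$ be a finite extension of $\mathbb Q_p$. An embedding $k\to E$ induces a place $v\mid p$ and extends uniquely to a $\mathbb Q_p$-embedding $k_v\to E$. Let $\operatorname{Hom}^S(k,E)$ be the set of embeddings whose place is not in $S$. Then
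$$|\operatorname{Hom}^S(k,E)|=\sum_{v\mid p,\ v\notin S}|\operatorname{Hom}_{\mathbb Q_p}(k_v,E)|.\tag{1}$$

## 3. Proof of Theorem A

**Proposition 3.** *Let $\Gamma\le G(\mathcal O_{k,S})$ and $\Lambda\le H(\mathcal O_{l,T})$ have finite index, with $(k,G,S)$ of higher rank and $\Lambda$ infinite. Let $\varphi\colon\Gamma\to\widehat\Lambda$ be a homomorphism with dense image. For every prime $p$ and every finite extension $E/\mathbb Q_p$, there is an injection*
$$\operatorname{Hom}^T(l,E)\hookrightarrow\operatorname{Hom}(k,E).$$
*For each $\sigma$ in its image, $\rho_\sigma(\Gamma)$ has compact closure.*

*Proof.* Write $H\subset\mathrm{GL}_m$, and let $\tau\in\operatorname{Hom}^T(l,E)$. Since $\tau(\mathcal O_{l,T})\subset\mathcal O_E$, the embedding $\tau$ maps $\Lambda$ into the profinite group ${}^\tau H(E)\cap\mathrm{GL}_m(\mathcal O_E)$. Hence $\rho_\tau$ extends to a continuous homomorphism
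$$\widehat\rho_\tau\colon\widehat\Lambda\to H_\tau(E).$$

The $p$-adic closure of $\widehat\rho_\tau(\varphi(\Gamma))$ contains $\rho_\tau(\Lambda)$. Zariski closed sets are $p$-adically closed, so Fact 1(a) shows that $\widehat\rho_\tau\circ\varphi$ has Zariski dense image. By Fact 2 we can choose $\sigma\in\operatorname{Hom}(k,E)$ and an $E$-isomorphism $\eta\colon G_\sigma\to H_\tau$ with
$$\widehat\rho_\tau\circ\varphi=\eta\circ\rho_\sigma.$$
Send $\tau$ to $\sigma$. Note that $\rho_\sigma(\Gamma)$ lies in the compact group $\eta^{-1}(\widehat\rho_\tau(\widehat\Lambda))$.

Suppose that $\tau$ and $\tau'$ give the same $\sigma$, with isomorphisms $\eta$ and $\eta'$. Put $\alpha=\eta'\circ\eta^{-1}$. The continuous maps $\widehat\rho_{\tau'}$ and $\alpha\circ\widehat\rho_\tau$ agree on the dense set $\varphi(\Gamma)$, so they are equal. Restricting to $\Lambda$ gives $\rho_{\tau'}=\alpha\circ\rho_\tau$. By Fact 1(b), $\tau=\tau'$. ∎

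*Proof of Theorem A.* An open subgroup of a profinite completion is the profinite completion of a subgroup of finite index. So there are finite index subgroups $\Gamma\le G(\mathcal O_{k,S})$ and $\Lambda\le H(\mathcal O_{l,T})$ with $\widehat\Gamma\cong\widehat\Lambda$. Proposition 3 therefore applies in both directions.

Let $p$ be unramified in $k$ and $l$, with $S_p=T_p=\emptyset$. This excludes only finitely many primes. For every finite extension $E/\mathbb Q_p$ we obtain
$$|\operatorname{Hom}(k,E)|=|\operatorname{Hom}(l,E)|.$$
Take $E$ unramified of degree $d$. The unramified field $k_v$ has $f_v$ embeddings into $E$ over $\mathbb Q_p$ if $f_v\mid d$, and none otherwise. So (1) gives
$$\sum_{v\mid p,\ f_v\mid d}f_v=\sum_{w\mid p,\ f_w\mid d}f_w\qquad(d=1,2,\dots).$$
By induction on $d$, the fields $k$ and $l$ have equally many places of residue degree $d$ above $p$. Thus $p$ has the same decomposition type in both. ∎

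## 4. Proof of Theorem C

Theorems B and C use the following piece of number theory. It is the classical argument of Gassmann and Perlis [P, Theorem 1], with an averaging step that allows an inequality as hypothesis.

**Lemma 4.** *Let $k$ and $l$ be number fields with $|\operatorname{Hom}(l,\mathbb Q_p)|\le|\operatorname{Hom}(k,\mathbb Q_p)|$ for almost all $p$. Then every prime has the same decomposition type in $k$ and $l$.*

*Proof.* Let $N/\mathbb Q$ be a finite Galois extension containing $k$ and $l$. Its Galois group acts transitively on $X=\operatorname{Hom}(k,N)$. Let $\chi_k(g)$ be the number of fixed points of $g$ on $X$, and define $\chi_l$ likewise.

Fix any prime $p$ and a place of $N$ above it, with decomposition group $D$, inertia group $I$ and a Frobenius element $F\in D$. The $D$-orbits on $X$ correspond to the places $v\mid p$. The orbit belonging to $v$ splits into $f_v$ orbits of $I$, which $F$ permutes cyclically. Computing the trace of $F^d$ on $\mathbb Q[X]^I$ in two ways gives
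$$\sum_{v\mid p,\ f_v\mid d}f_v=\frac1{|I|}\sum_{i\in I}\chi_k(F^d i).\tag{2}$$

If $p$ is unramified in $N$, the case $d=1$ says that $\chi_k(F)=|\operatorname{Hom}(k,\mathbb Q_p)|$. By Chebotarev's theorem, every element of the Galois group is a Frobenius element for infinitely many primes. Hence $\chi_l\le\chi_k$ everywhere. Both functions have average $1$, because both actions are transitive. So $\chi_l=\chi_k$. Now (2) and induction on $d$ show that the decomposition types agree at every prime. ∎

*Proof of Theorem C.* The composite $\Gamma\to\widehat\Gamma\to\widehat\Lambda$ has dense image. Proposition 3 with $E=\mathbb Q_p$ gives the inequality of Lemma 4 whenever $T_p=\emptyset$. ∎

## 5. Proof of Theorem B

It remains to treat the places in $S$.

**Lemma 5.** *Let $(k,G,S)$ have higher rank, let $\Gamma\le G(\mathcal O_{k,S})$ have finite index, and let $E/\mathbb Q_p$ be finite. If $\sigma\in\operatorname{Hom}(k,E)$ and $\rho_\sigma(\Gamma)$ has compact closure, then $\sigma\in\operatorname{Hom}^S(k,E)$.*

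*Proof.* Suppose that $\sigma$ induces a place $v\in S$. The map $\rho_\sigma$ is the restriction of
$$G(k_v)\longrightarrow{}^\sigma G(E)\longrightarrow G_\sigma(E).$$
This composite is proper, since the first map is a closed embedding and the second is induced by a finite morphism. So the closure $C$ of $\Gamma$ in $G(k_v)$ is compact.

The invariant probability measure on $G_S/\Gamma$ pushes forward to one on $G(k_v)/C$. Hence $G(k_v)$ has finite Haar measure, and so is compact. But $\operatorname{rank}_{k_v}G\ge1$, so $G(k_v)$ contains a closed copy of $k_v^\times$. This is a contradiction. ∎

*Proof of Theorem B.* Choose $\Gamma$ and $\Lambda$ as in the proof of Theorem A. Proposition 3 and Lemma 5, applied in both directions, give $|\operatorname{Hom}^S(k,E)|=|\operatorname{Hom}^T(l,E)|$. By (1),
$$\sum_{v\mid p,\ v\notin S}|\operatorname{Hom}_{\mathbb Q_p}(k_v,E)|=\sum_{w\mid p,\ w\notin T}|\operatorname{Hom}_{\mathbb Q_p}(l_w,E)|\tag{3}$$
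for every prime $p$ and every finite extension $E/\mathbb Q_p$.

If both sums are empty, part 1 is trivial. Otherwise choose a field of least degree among all the $k_v$ and $l_w$ occurring in (3). By symmetry, say it is $k_v$. For $E=k_v$ the left side is positive, so some $l_w$ on the right embeds in $k_v$. By minimality, $l_w\cong k_v$. Deleting these two terms preserves (3) for every $E$. Repeating this step proves part 1.

For primes $q$ with $S_q=T_q=\emptyset$, equation (3) gives $|\operatorname{Hom}(k,\mathbb Q_q)|=|\operatorname{Hom}(l,\mathbb Q_q)|$. So by Lemma 4, the multisets of residue degrees of all places above $p$ agree in $k$ and $l$. By part 1, so do the multisets for the places outside $S$ and $T$. Subtracting gives part 2. ∎

## 6. Two remarks

The hypothesis of Theorem C is strictly weaker than profinite commensurability. The group $\mathrm{SL}_3(\mathbb Z[1/2])$ is generated by elementary matrices, and $\mathbb Z$ maps onto every finite quotient of the additive group $\mathbb Z[1/2]$. Hence the inclusion $\mathrm{SL}_3(\mathbb Z)\subset\mathrm{SL}_3(\mathbb Z[1/2])$ induces an epimorphism of profinite completions. By Theorem B, the two groups are not profinitely commensurable.

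The adelic superrigidity theorem [KK, Theorem 3.2] gives an injection from the finite places of a number field $L$ to those of a number field $K$ that preserves completions. It concludes that $[L:\mathbb Q]\le[K:\mathbb Q]$, and that the injection is bijective if equality holds. Lemma 4 shows that equality always holds, since the decomposition type of an unramified prime determines the degree.
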